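\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The uniform Lopatinski condition for hyperbolic boundary value problems in Lipschitz domains}
\author{Claude}
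\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For hyperbolic systems in smooth domains, Kreiss's theorem reduces strong $L^2$ well-posedness to the uniform Lopatinski condition. We extend this theorem to Lipschitz domains whose normal has small local oscillation, in any dimension, with Lipschitz coefficients and possibly discontinuous boundary matrices. The boundary conditions need not be dissipative. The result covers all systems of constant multiplicity, and the symmetric systems of variable multiplicity with geometrically regular or totally nonglancing modes, if the domain satisfies a one-sided condition that holds for every convex domain. For a class of systems containing gas dynamics, the one-sided condition is not needed. In particular, nearly flat convex edges and vertices require no corner condition, and the uniform Lopatinski condition is necessary and sufficient in every bounded convex $C^1$ domain, and for gas dynamics in every bounded $C^1$ domain. We also show that the half-space theorem of Gu\`es, M\'etivier, Williams and Zumbrun, which allows arbitrary multiplicities, fails once the boundary is curved.
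\end{abstract}

\section{Introduction}

Let $\cO\subset\R^d$, $d\ge2$, be a Lipschitz domain with inward unit normal $\nu$. In $\Omega=\R\times\cO$ we study the problem
\begin{equation}\label{bvp}
Lu:=u_t+\sum_{j=1}^dA_j(a(t,x))u_{x_j}=f,\qquad \Gamma(t,x)u|_{\partial\Omega}=g.
\end{equation}
The $n\times n$ matrices $A_j$ are smooth on an open set $\mathcal A$ of parameters. The function $a$ is Lipschitz, with values in a compact subset of $\mathcal A$, and $\Gamma$ is a bounded measurable $k\times n$ matrix. We write $A(a,\xi)=\sum\xi_jA_j(a)$. The boundary will always be noncharacteristic, meaning that $A(a,\nu)$ has a bounded inverse.

\begin{defi}\label{wp}
A locally square integrable solution of $Lu=f$ in $\Omega$ has \emph{trace} $v$ if
\[
L(1_\Omega u)=1_\Omega f+A(a,\nu)v\,d\Sigma
\]
in distributions, where $d\Sigma$ is surface measure. Problem \eqref{bvp} is \emph{strongly $L^2$ well-posed} if there are $C,\gamma_0$ with the following property. For $\gamma\ge\gamma_0$ and $f,g\in e^{\gamma t}L^2$, there is exactly one solution $u\in e^{\gamma t}L^2(\Omega)$ with a trace $v\in e^{\gamma t}L^2(\partial\Omega)$ such that $\Gamma v=g$, and
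\begin{equation}\label{max}
\gamma\|e^{-\gamma t}u\|_{L^2}^2+\|e^{-\gamma t}v\|_{L^2}^2
\le C\big(\gamma^{-1}\|e^{-\gamma t}f\|_{L^2}^2+\|e^{-\gamma t}g\|_{L^2}^2\big).
\end{equation}
\end{defi}

\begin{ass}\label{hyp}
One of the following holds on $\mathcal A$.

(i) For real $\xi\neq0$, the eigenvalues of $A(a,\xi)$ are real, semisimple and of constant multiplicity.

(ii) There is a smooth $S_0(a)>0$ such that all $S_0A_j$ are Hermitian.
\end{ass}

When $\nu=e_d$, put $\zeta=(\eta,\gamma)$ with $\eta=(\eta_0,\dots,\eta_{d-1})\in\R^d$, and
\[
G(a,\zeta)=-A_d^{-1}\Big(\gamma+i\eta_0+i\sum_{j=1}^{d-1}\eta_jA_j\Big).
\]
For $\gamma>0$ this matrix has no imaginary eigenvalue. Its stable subspace is denoted by $\E_-(a,\zeta)$. Other normals are reduced to $e_d$ by a rotation.

\begin{defi}\label{lop}
A constant triple $(a_0,\nu_0,\Gamma_0)$ is \emph{admissible} if $A(a_0,\nu_0)$ is invertible and has $k$ positive eigenvalues. In case (ii) we also require, as in \cite{MZ}, that each multiple eigenvalue of $A(a_0,\xi_0)$, $\xi_0\ne0$, be of one of two kinds. Either it is \emph{geometrically regular}: the eigenvalues issuing from it, and a corresponding basis of eigenvectors, can be chosen smooth in $(a,\xi)$ and analytic in $\xi$ near $(a_0,\xi_0)$. Or it is \emph{totally nonglancing}: $S_0A(a_0,\nu_0)$ is definite on its eigenspace.

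The triple satisfies the \emph{uniform Lopatinski condition} if $\dim\E_-=k$ and $|v|\le C|\Gamma_0v|$ for $v\in\E_-(a_0,\zeta)$, with $C$ independent of $\eta$ and of $\gamma>0$.
\end{defi}

In a smooth domain, and for admissible triples, the uniform Lopatinski condition is equivalent to strong well-posedness. This was proved by Kreiss \cite{K} for strictly hyperbolic systems. It was extended to constant multiplicities by M\'etivier \cite{M1}, and to case (ii), which contains magnetohydrodynamics, by M\'etivier and Zumbrun \cite{MZ}. The proofs begin by flattening the boundary, and they allow Lipschitz coefficients \cite{M2}. Thus they apply to boundaries of class $C^{1,1}$. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} removed all hypotheses on multiplicities for symmetric systems with constant coefficients in a half-space. They asked whether the frozen condition still suffices when the problem varies from point to point, and they reduced this to an estimate for the traces of solutions. M\'etivier \cite{M3} showed that for arbitrary multiplicities and variable coefficients it does not.

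Much less is known when the boundary is not smooth, even for strictly hyperbolic systems with constant coefficients. Osher \cite{O} and Sarason and Smoller \cite{SS} showed that in a quarter-space the uniform Lopatinski condition on both faces is insufficient. Osher's additional condition at the corner is nonlocal; see \cite{B} for an account. The positive results that we know with explicit hypotheses concern dissipative boundary conditions \cite{HT,HR} or particular equations \cite{Es}. For elliptic problems, by contrast, $C^1$ domains and Lipschitz domains with small constant have been accessible since \cite{Ca,FJR}. We prove a hyperbolic counterpart of those results.

\begin{defi}\label{flat}
The pair $(\cO,\Gamma)$ is \emph{$\delta$-flat} if two conditions hold. First, $\cO$ is bounded, and near each boundary point it is given, after a rotation, by $x_d>\varphi(x_1,\dots,x_{d-1})$ with $|\nabla\varphi|\le\delta$. Second, for some $r>0$, the oscillation of $\Gamma$ on every ball of radius $r$ is at most $\delta$.
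\end{defi}

Fix a compact set $\cK$ of admissible triples and a number $\alpha\in(0,1]$. We shall assume \emph{one} of the following hypotheses. The first concerns only the domain, and the second only the system.
\begin{itemize}
\item[(A)] For some $M$, the functions $\varphi$ in Definition \ref{flat} satisfy
\begin{equation}\label{ext}
\varphi(y')\ge\varphi(y)+\nabla\varphi(y)\cdot(y'-y)-M|y'-y|^{1+\alpha}
\end{equation}
for almost every $y$ and every $y'$.
\item[(B)] Assumption \ref{hyp}(i) holds, and the $A_j$ are real and depend analytically on $a$. For each triple in $\cK$, the matrix $\Gamma$ is real and $G(a,\eta,0)$ never has more than two eigenvalues, counted with multiplicity, off the imaginary axis.
\end{itemize}
Every convex domain satisfies (A). With real boundary conditions, (B) holds for the linearized compressible Euler and shallow water equations in any dimension. Indeed, one may take density, velocity and sound speed as parameters, and only the two acoustic roots can leave the imaginary axis.

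\begin{theo}\label{main}
Suppose that every triple in $\cK$ satisfies the uniform Lopatinski condition. There is $\delta>0$, depending only on the functions $A_j$, on $\cK$ and on $\alpha$, with the following property. If $(\cO,\Gamma)$ is $\delta$-flat, if $(a,\nu,\Gamma)\in\cK$ almost everywhere on $\partial\Omega$, and if {\rm(A)} or {\rm(B)} holds, then \eqref{bvp} is strongly $L^2$ well-posed.
\end{theo}

\begin{cor}\label{iff}
Let $\cO$ be a bounded $C^1$ domain and let $\Gamma$ be uniformly continuous. Suppose that the closure $\cK$ of the set of boundary values of $(a,\nu,\Gamma)$ consists of admissible triples, and that $\cO$ is convex or {\rm(B)} holds. Then \eqref{bvp} is strongly $L^2$ well-posed if and only if every triple in $\cK$ satisfies the uniform Lopatinski condition.
\end{cor}

In view of \cite{GMWZ}, one might hope to drop the restriction on multiplicities when the coefficients are constant. This is not possible.

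\begin{theo}\label{counter}
For $d=3$ there are a symmetric $8\times8$ system $L$ and a matrix $\Gamma$, both constant, that satisfy the uniform Lopatinski condition with one constant for all $\nu$ near $e_3$, and have the following property. If $\varphi$ is smooth and Lipschitz, with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)\neq0$, then \eqref{max} fails in $\cO=\{x_3>\varphi(x_1)\}$, however small $\sup|\varphi'|$ may be.
\end{theo}

\begin{rem}
1. Theorem \ref{main} allows edges, vertices and conical points, even infinitely many, and under (B) they may be reentrant. No modulus of continuity is imposed on $\nu$ or $\Gamma$. The basic estimate, Proposition \ref{graph}, also allows moving boundaries.

2. The examples in \cite{O,SS} show that the angles must be restricted. The restriction must depend on the system, since a linear change of variables turns a quarter-space into an arbitrarily flat wedge.

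3. We do not know whether Theorem \ref{main} holds with neither (A) nor (B). See Remark \ref{open}.

4. We never flatten the boundary. The solution is extended by zero, so that its trace becomes a source carried by $\partial\Omega$, and a symmetrizer of a nearby half-space problem is applied in the whole space. The work lies in identifying the resulting boundary term. Under (A) this rests on an estimate for the energy within a few wavelengths of the boundary, valid for glancing of any order (Section \ref{sloc}). Under (B) it rests on symmetrizers that are polynomial in the frequency (Section \ref{sB}).
\end{rem}

\section{Reduction to an estimate above a graph}

Write $z=(y,x_d)$, where $y=(y_0,\dots,y_{d-1})=(t,x_1,\dots,x_{d-1})$. For a Lipschitz function $\varphi$ on $\R^d$, put $z_y=(y,\varphi(y))$, and let $h\mu$ denote the distribution $\psi\mapsto\int h(y)\psi(z_y)\,dy$. The norms of $L^2(\R^{d+1})$ and $L^2(\R^d)$ are $\|\cdot\|$ and $|\cdot|_0$. As usual $\jb\eta=(1+|\eta|^2)^{1/2}$, $D=-i\partial$ and $\re T=(T+T^*)/2$.

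\begin{prop}\label{graph}
Let $(a_0,e_d,\Gamma_0)$ be admissible and satisfy the uniform Lopatinski condition. There are $\delta_0,C>0$, and for each $M$ a number $\gamma_0$, such that the following holds. Let $|\nabla\varphi|\le\delta_0$, $|a-a_0|\le\delta_0$ and $\Lip a\le M$. Assume \eqref{ext} on $\R^d$, or {\rm(B)} for this triple. If $\gamma\ge\gamma_0$, $u,f,h\in L^2$, $u=0$ for $x_d<\varphi(y)$, and
\[
\partial_du-G(a(z),D_y,\gamma)u=f+h\mu\quad\text{in }\R^{d+1},
\]
then
\begin{equation}\label{graphest}
\gamma\|u\|^2+|h|_0^2\le C\big(\gamma^{-1}\|f\|^2+|\Gamma_0h|_0^2\big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the adjoint. After reversal of time its principal part is $L'=\partial_t-\sum A_j^*\partial_j$. Given $(a_0,\nu_0,\Gamma_0)\in\cK$, let $\Gamma_0'$ be an $(n-k)\times n$ matrix with kernel $(A(a_0,\nu_0)\ker\Gamma_0)^\perp$, real in case (B). Then $(a_0,\nu_0,\Gamma_0')$ is admissible for $L'$; in case (ii), use $A_j^*=S_0A_jS_0^{-1}$. It also inherits (B). The stable subspaces of $L'$ are the spaces $(A(a_0,\nu_0)\E_-)^\perp$. Uniform transversality of complementary subspaces passes to their orthogonal complements, so this triple satisfies the uniform Lopatinski condition.

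The symbols $A(a,R\xi)$, $R\in GL_d(\R)$, satisfy our hypotheses with $(a,R)$ as parameter. Consider the compact set of $(a_0,R_0,\Gamma_0)$ with $R_0$ orthogonal and $(a_0,R_0e_d,\Gamma_0)\in\cK$. At each of its points, Proposition \ref{graph} gives constants $\delta_0,C$ for the problem and its adjoint. We decrease $\delta_0$, keeping $C$, so that a change of size $O(\delta_0)$ in $\Gamma_0$ or $\Gamma_0'$ can be absorbed in \eqref{graphest}. Cover the compact set by finitely many of the balls of radii $\delta_0/2$, and take $\delta$ much smaller than all these radii.

Near a boundary point, $(a,R,\Gamma)$ then stays within $\delta_0$ of one of the centres, where $R$ is the rotation of the chart. Normalize $\varphi(0)=0$ and multiply $\varphi$ by a nonnegative cutoff. The result is defined globally, has gradient $O(\delta)$, and under (A) satisfies \eqref{ext} with a larger $M$. Extend $a$ from a small ball by composing it with the projection onto that ball. If $\vartheta$ is a cutoff with small support, Proposition \ref{graph} applies to $e^{-\gamma t}\vartheta1_\Omega u$, with $h=(I+O(\delta))e^{-\gamma t}\vartheta v$. In the interior we use the usual estimate for the Cauchy problem with Lipschitz coefficients \cite[Chapter 2]{BGS}. Now sum over a partition of unity with bounded gradients and bounded overlap, and absorb the commutators for large $\gamma$. This proves \eqref{max} for every solution with a trace in $e^{\gamma t}L^2$, and hence uniqueness. The same argument gives the backward estimate for solutions of the adjoint equation whose trace $v'$ satisfies $A(a,\nu)^*v'\perp\ker\Gamma$.

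By \eqref{max}, the data $(f,g)$ for which a solution exists form a closed subspace. Let $(w,q)\in e^{-\gamma t}L^2$ annihilate it. Testing with $u\in C_c^\infty(\R^{1+d})$ gives $L^*(1_\Omega w)=-\Gamma^*q\,d\Sigma$. So $L^*w=0$ in $\Omega$, and $w$ has a trace $v'$ with $A(a,\nu)^*v'=\Gamma^*q$. The backward estimate gives $w=0$ and $v'=0$. Since $\Gamma$ has rank $k$, also $q=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The pair $(\cO,\Gamma)$ is $\delta$-flat for every $\delta$, which gives sufficiency. Conversely, apply \eqref{max} to $e^{\gamma t}U((z-z_0)/r)$, where $U\in C_c^\infty$, $z_0\in\partial\Omega$ and $\gamma=\gamma'/r$, and let $r\to0$. We obtain \eqref{max} for the frozen problem in the tangent half-space, for all $\gamma'>0$ and with the same $C$. This inequality passes to limits of triples. It implies the uniform Lopatinski condition; see \cite{K} or \cite[Section 1]{GMWZ}.
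\end{proof}

We now prepare the proof of Proposition \ref{graph}. From the smooth theory we need only the following algebraic result (\cite{K}, \cite[Chapter 7]{CP}, \cite{M1}, \cite{MZ}).

\begin{theo}\label{kreiss}
Let $(a_0,e_d,\Gamma_0)$ be admissible, and let $\zeta_0=(\underline\eta,0)\ne0$. Let $H(a,\zeta)$ be the invariant subspace of $G(a,\zeta)$ associated with the eigenvalues close to the imaginary eigenvalues of $G(a_0,\zeta_0)$. As $\zeta\to\zeta_0$, the space $\E_-(a_0,\zeta)$ has a limit $\E_-(\zeta_0)$. It is the sum of the stable subspace of $G(a_0,\zeta_0)$ and a subspace $H_-$ of $H(a_0,\zeta_0)$. There is a splitting $H(a_0,\zeta_0)=H_-\oplus H_+$ such that, for every $K$, one can find smooth Hermitian forms $S_K$, $E_K$ on $H(a,\zeta)$, defined near $(a_0,\zeta_0)$, with
\[
\re(S_KG)=\gamma E_K,\quad E_K>0,\qquad
(S_Kv,v)\ge K|v_+|^2-|v_-|^2\ \text{ at }(a_0,\zeta_0).
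\]
In the case of constant multiplicity, $H_-$ is a sum of spaces $\ker(G(a_0,\zeta_0)-i\xi_j)^{m_j}$ with $\xi_j$ real.
\end{theo}

\begin{lem}\label{symm}
Under the uniform Lopatinski condition there are smooth matrices $S=S^*$, $W$, $V$, defined for $a$ near $a_0$, $\gamma\ge0$, $\zeta\neq0$, and homogeneous in $\zeta$ of degrees $0$, $0$, $1/2$, such that
\begin{gather}
\re(SG)=c\gamma I+\gamma W^*W+V^*V,\label{int}\\
S(a_0,\zeta)\ge cI-C\Gamma_0^*\Gamma_0\label{bd}
\end{gather}
for some $c,C>0$.
\end{lem}

\begin{proof}
Work near a point $\zeta_0$ of the unit half-sphere, with $H=0$ if $\gamma>0$ there. On the unstable and stable subspaces, Lyapunov's theorem gives forms $T_+>0$ and $T_-<0$ with $\re(T_\pm G)>0$. Since $\ker\Gamma_0\cap\E_-(\zeta_0)=0$, the form $KT_+\oplus T_-\oplus S_K$ is positive on $\ker\Gamma_0$ for large $K$. Taking square roots of positive matrices, we see that it satisfies \eqref{int} locally for every small $c$. Patch these forms with a partition $\sum\chi_i^2=1$. Take for $V$ and $W$ the columns formed by the matrices $\chi_iV_i$ and $\chi_iW_i$, and extend by homogeneity.
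\end{proof}

Next we normalize. Let $\theta>0$ be small, put $\delta_0=\theta^2$, and take $\gamma_0\ge1$ with $M\gamma_0^{-\alpha}\le\theta^2$. In the variables $(\gamma y,\gamma x_d/\theta)$, and after multiplying $f$ by $\theta/\gamma$, the equation becomes
\begin{equation}\label{P}
Pu:=\partial_du-\theta G(a,D_y,1)u=\partial_du+\sum_{j=0}^{d-1}b_j\partial_ju+bu=f+h\mu .
\end{equation}
In these variables
\[
|\nabla\varphi|\le\theta,\qquad |a-a_0|\le\theta^2,\qquad\Lip a\le\theta^2 .
\]
The matrices $b_j,b$ are $O(\theta)$, with Lipschitz constants $O(\theta^3)$. Under (A), \eqref{ext} holds with $M=\theta$. From now on all constants are independent of $\theta$. It suffices to prove
\begin{equation}\label{goal}
c\theta\|u\|^2+(S(a_0,D_y,1)h,h)\le C\big(\theta^{1/2}|h|_0^2+\theta^{3/2}\|u\|^2+\theta^{-3/2}\|f\|^2\big)
\end{equation}
for some $S$ satisfying \eqref{bd}. Indeed, \eqref{graphest} then follows by fixing a small $\theta$ and returning to the original variables.

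Two consequences of \eqref{P} will be used in both cases. The first follows from the trace theorem for $H^1$:
\begin{equation}\label{normal}
\|\partial_du\|_{H^{-1}}\le C(|h|_0+\|f\|+\theta\|u\|).
\end{equation}
For the second, write $Z=(Y,X)\in\R^d\times\R$. For a matrix function $\Phi(Z)$ put
\[
P_y^t\Phi=-\partial_X\Phi-\sum_j(\partial_{Y_j}\Phi)\,b_j(z_y).
\]

\begin{lem}\label{green}
Let $\Phi_y$ depend measurably on $y$ and stay in a bounded subset of $\cS(\R^{d+1})$. For every $\lambda>0$,
\[
\lambda^{d+1}\!\int(P_y^t\Phi_y)(\lambda(z-z_y))u(z)\,dz
=\lambda^d\!\int\Phi_y(\lambda(z_{y'}-z_y))h(y')\,dy'+\epsilon(y),
\]
where $|\epsilon|_0\le C\lambda^{-1/2}(\|f\|+\theta\|u\|)$.
\end{lem}

\begin{proof}
Test \eqref{P} against $\lambda^d\Phi_y(\lambda(z-z_y))$. Since $|b_j(z)-b_j(z_y)|\le C\theta|z-z_y|$, we get $|\epsilon|\le CJ_\lambda(|f|+\theta|u|)$, where
\begin{equation}\label{J}
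J_\lambda F(y)=\lambda^d\int\jb{\lambda(z-z_y)}^{-d-2}F(z)\,dz .
\end{equation}
The kernel has integral $O(\lambda^{-1})$ in $z$ and $O(1)$ in $y$. By Schur's test, $|J_\lambda F|_0\le C\lambda^{-1/2}\|F\|$.
\end{proof}

Finally, we quote three results from harmonic analysis. In the second, and in Sections \ref{sloc} and \ref{sA}, $\lambda$ runs over $1,2,4,\dots$, and $\tn{F_\lambda}^2=\sum_\lambda|F_\lambda|_0^2$.
\begin{itemize}
\item[(H1)] \cite{CM} If $m(D)$ is a Fourier multiplier with symbol in $S^1_{1,0}$, then $[m(D),b]$ has norm at most $C\Lip b$ on $L^2$. Consequently, for $m\in S^0_{1,0}$ the same bound holds from $L^2$ to $H^1$ and from $H^{-1}$ to $L^2$.
\item[(H2)] \cite{CJ,Se} Suppose that the kernels $k_\lambda(y,y')$ satisfy
\begin{equation}\label{size}
|k_\lambda|+\lambda^{-1}|\nabla_{y'}k_\lambda|\le B\lambda^d\jb{\lambda(y-y')}^{-d-1},
\end{equation}
and that $\sum_{\lambda\ge1/\ell}\int_Q|k_\lambda1|^2\le B^2\ell^d$ for every cube $Q$ of side $\ell$. Then $\tn{k_\lambda h}\le CB|h|_0$.
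\item[(H3)] \cite{DJ}, \cite[Chapter VII]{St} Suppose that an operator $T$ has a kernel bounded by $B|y-y'|^{-d}$, with gradient bounded by $B|y-y'|^{-d-1}$. Suppose also that $|T\omega|_0+|T^*\omega|_0\le B\ell^{d/2}$ for every normalized smooth bump function $\omega$ on a ball of any radius $\ell$. Then $T$ has norm at most $CB$ on $L^2(\R^d)$.
\end{itemize}

\section{The energy near the boundary}\label{sloc}

In this section we assume (A). Neither hyperbolicity nor the boundary condition plays any role. We first solve the frozen equation in a half-space with rapid decay. No boundary condition is imposed, and this is why imaginary or multiple roots do no harm.

\begin{lem}\label{solve}
For each tuple of $n\times n$ matrices $B=(B_0,\dots,B_{d-1})$ there is a linear map $\Psi\mapsto\Phi$ of $\cS(\R^{d+1})$ into itself such that
\[
\partial_s\Phi+\sum B_j\partial_{Y_j}\Phi=\Psi\qquad\text{for }s\ge0 .
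\]
For $B$ in a bounded set, these maps can be chosen equicontinuous and Borel in $B$.
\end{lem}

\begin{proof}
After Fourier transformation in $Y$ the equation is $\partial_s\hat\Phi=B(\eta)\hat\Phi+\hat\Psi$, with $B(\eta)=-i\sum\eta_jB_j$. Split $\hat\Psi$ by a smooth dyadic partition into pieces supported in $R/2\le\jb{\eta,s}\le2R$, $R=1,2,4,\dots$. Split each piece again, by a smooth partition in $\eta$, into pieces supported in cubes of side $c_1R^{1-2n}$. For each $R$ there are polynomially many pieces, and all their derivatives are $O(R^{-\infty})$.

Fix one piece $F$, and let $\eta_c$ be the centre of its cube. Among the lines $\re\tau=-j/R$, $1\le j\le n+1$, at least one is at distance $\ge1/(2R)$ from the spectrum of $B(\eta_c)$. Take the first such line. It cuts the square $|\re\tau|,|\operatorname{Im}\tau|\le C_1R$, with $C_1$ large, into a left and a right rectangle, with boundaries $\mathcal C_-$ and $\mathcal C_+$. By Cramer's rule, $|(\tau-B(\eta_c))^{-1}|\le CR^{2n-1}$ on both contours. If $c_1$ is small, such a bound holds for all $\eta$ in the cube. Put
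\[
U_\pm(s,\eta)=\frac1{2\pi i}\int_{\mathcal C_\pm}e^{s\tau}(\tau-B(\eta))^{-1}d\tau .
\]
Then $U_-(0,\eta)+U_+(0,\eta)=I$. Each derivative of $U_-$ is bounded for $s\ge0$ by a power of $R$ times $Ce^{-s/R}$. Each derivative of $U_+$ is polynomially bounded in $R$ for $-4R\le s\le0$. Hence
\[
\int_{-\infty}^sU_-(s-s',\eta)F(\eta,s')\,ds'-\int_s^\infty U_+(s-s',\eta)F(\eta,s')\,ds'
\]
solves the equation with right side $F$, and all its derivatives are $O(R^{-\infty})e^{-s/R}$ for $s\ge-1$. Sum over the pieces, and multiply by a smooth function of $s$ equal to $1$ for $s\ge0$ and to $0$ for $s\le-1$.
\end{proof}

The deviation of the boundary from its tangent planes is measured by
\[
\Delta(y,w)=\varphi(y+w)-\varphi(y)-\nabla\varphi(y)\cdot w,\qquad
e_\lambda(y)=\int\jb Y^{-d-3}\lambda|\Delta(y,Y/\lambda)|\,dY .
\]

\begin{lem}\label{carl}
For every cube $Q$ of side $\ell$, $\sum_{\lambda\ge1/\ell}\int_Qe_\lambda^2\le C\theta^2\ell^d$.
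\end{lem}

\begin{proof}
The symmetric difference of $Q$ and $Q+w$ has measure $O(|w|\ell^{d-1})$. Therefore
\[
\int_Q\Delta(y,w)\,dy=\int_0^1\!\!\int_Qw\cdot(\nabla\varphi(y+sw)-\nabla\varphi(y))\,dy\,ds\le C\theta|w|^2\ell^{d-1}.
\]
By \eqref{ext}, $|\Delta|\le\Delta+2\theta|w|^{1+\alpha}$. Thus $\int_Qe_\lambda\le C\theta\ell^d((\lambda\ell)^{-1}+\lambda^{-\alpha})$. Since $e_\lambda\le C\theta$, the claim follows by summation.
\end{proof}

Fix a real even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\kappa$ be its inverse Fourier transform. Call a family of symbols $p_\lambda(\eta)$ \emph{dyadic} if the functions $q_\lambda(\eta)=p_\lambda(\lambda\eta)$ are supported in $|\eta|\le2$, are bounded in $C^\infty$, and vanish for $|\eta|\le1/4$ when $\lambda\ge4$. If $\lambda\ge4$ and $\mathbf p\in\R^d$ satisfies $|\mathbf p|\le\theta<1/8$, then
\begin{equation}\label{cancel}
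\int\check q_\lambda(Y)\kappa(\sigma+\mathbf p\cdot Y)\,dY
=\frac1{2\pi}\int q_\lambda(-\xi\mathbf p)\chi(\xi)e^{i\sigma\xi}d\xi=0
\end{equation}
for all $\sigma$. For a function $F_\lambda$ on $\R^{d+1}$ attached to the frequency $\lambda$, write
\[
F_\lambda[\sigma](y)=F_\lambda(y,\varphi(y)+\sigma/\lambda).
\]
This is its restriction to the surface $\sigma$ wavelengths above the boundary.

\begin{lem}\label{layer}
Let $p_\lambda$ be dyadic and $F_\lambda=p_\lambda(D_y)\chi(D_d/\lambda)(h\mu)$. For every $N$,
\[
\tn{\lambda^{-1}F_\lambda[\sigma]-\kappa(\sigma)p_\lambda(D_y)h}\le C_N\theta\jb\sigma^{-N}|h|_0 .
\]
\end{lem}

\begin{proof}
The difference has kernel
\[
k_\lambda(y,y')=\lambda^d\check q_\lambda(\lambda(y-y'))\big\{\kappa(\sigma+\lambda\varphi(y)-\lambda\varphi(y'))-\kappa(\sigma)\big\},
\]
which satisfies \eqref{size} with $B=C_N\theta\jb\sigma^{-N}$. Let $\lambda\ge4$. If $\varphi$ is replaced by its tangent plane at $y$, the integral in $y'$ vanishes by \eqref{cancel}. Hence $|k_\lambda1|\le C_N\jb\sigma^{-N}e_\lambda$. For $\lambda=1,2$ the size bound suffices. Apply Lemma \ref{carl} and (H2).
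\end{proof}

The next estimate is the main point. Put $\cN=|h|_0+\|f\|+\|u\|$.

\begin{prop}\label{local}
There is $m\ge0$ such that, if $p_\lambda$ is dyadic and $F_\lambda=p_\lambda(D_y)\chi(D_d/\lambda)u$, then
\[
\tn{F_\lambda[\sigma]}\le Cw(\sigma)\cN,\qquad
w(\sigma)=\begin{cases}\jb\sigma^m,&\sigma\ge0,\\ \jb\sigma^{-2},&\sigma<0.\end{cases}
\]
\end{prop}

\begin{proof}
Fix a point $y$ at which \eqref{ext} holds, and put $\mathbf p=\nabla\varphi(y)$ and $Z=(Y,X)=\lambda(z-z_y)$. Let $\chi_0$ be smooth, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. Since $X\ge-\theta|Y|$ on the support of $u$,
\[
F_\lambda[\sigma](y)=\lambda^{d+1}\int\Psi(Z)u(z)\,dz,\qquad
\Psi=\chi_0(X/\jb Y)\,\check q_\lambda(-Y)\,\kappa(\sigma-X).
\]
Each Schwartz seminorm of $\Psi$ grows at most polynomially as $\sigma\to+\infty$. It decreases rapidly as $\sigma\to-\infty$, because $-\sigma\le|\sigma-X|+2\jb Y$ on the support of $\Psi$. Only finitely many seminorms are used below, and we choose $m$ so that they are all $O(w(\sigma))$.

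In the coordinates $Y$ and $s=X-\mathbf p\cdot Y$,
\[
P_y^t\Phi=-(\partial_s\Phi)N_y-\sum(\partial_{Y_j}\Phi)b_j(z_y),\qquad N_y=I-\sum\mathbf p_jb_j(z_y).
\]
The matrix $N_y$ is close to $I$. After transposition and a shift in $s$, Lemma \ref{solve} gives $\Phi_y\in\cS$ such that $\Theta_y=\Psi-P_y^t\Phi_y$ vanishes for $s\ge-1$. The seminorms of $\Phi_y$ and $\Theta_y$ that we need are $O(w(\sigma))$, uniformly in $y$ and $\lambda$.

By \eqref{ext}, $s\ge-\lambda^{-\alpha}|Y|^{1+\alpha}$ on the support of $u$. At points of that support where $\Theta_y\neq0$, we thus have $\lambda\le|Y|^{(1+\alpha)/\alpha}$. It follows that $\lambda|\Theta_y|\le Cw(\sigma)\jb Z^{-d-2}$ on the support of $u$. Lemma \ref{green} and the bound for \eqref{J} now give
\[
F_\lambda[\sigma]=k_\lambda h+\epsilon_\lambda,\qquad
k_\lambda(y,y')=\lambda^d\Phi_y(\lambda(z_{y'}-z_y)),
\]
with $|\epsilon_\lambda|_0\le Cw(\sigma)\lambda^{-1/2}(\|f\|+\|u\|)$. These errors are square summable.

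The kernels $k_\lambda$ satisfy \eqref{size} with $B=Cw(\sigma)$. Integrate the equation $P_y^t\Phi_y=\Psi$ over $s>0$, where $\chi_0=1$. For $\lambda\ge4$, \eqref{cancel} gives
\[
\Big(\int\Phi_y(Y,\mathbf p\cdot Y)\,dY\Big)N_y=\int_{s>0}\Psi\,dZ=0 .
\]
Consequently $|k_\lambda1|\le Cw(\sigma)e_\lambda$ for $\lambda\ge4$. Lemma \ref{carl} and (H2) complete the proof.
\end{proof}

\section{Domains with the one-sided condition}\label{sA}

\begin{proof}[Proof of \eqref{goal} under {\rm(A)}]
Let $S$ be given by Lemma \ref{symm}. All symbols are evaluated at $\gamma=1$. Choose a real $\beta\in C_c^\infty(1/2,2)$ such that the functions $\beta_\lambda(\eta)=\beta(\jb\eta/\lambda)$ satisfy $\sum\beta_\lambda^2=1$. They form a dyadic family. Put
\[
\psi_\lambda=\beta_\lambda(D_y)\chi(D_d/\lambda),\qquad u_\lambda=\psi_\lambda u,\qquad h_\lambda=\psi_\lambda(h\mu).
\]
These functions belong to $H^\infty$, and
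\begin{equation}\label{ul}
\partial_du_\lambda=\theta Gu_\lambda+h_\lambda+r_\lambda,\qquad r_\lambda=\psi_\lambda f+\theta[\psi_\lambda,G]u .
\end{equation}
Apply (H1) to the multipliers $\sum\pm\psi_\lambda$ and average over the signs. This gives
\begin{equation}\label{rem}
\varrho:=\Big(\sum\|r_\lambda\|^2\Big)^{1/2}\le C(\|f\|+\theta^3\|u\|).
\end{equation}

\emph{Step 1: the interior terms.} Let $\Op$ denote left quantization in $y$ at fixed $x_d$. Suppose that $p(a,\lambda\,\cdot)$ and $p'(a,\lambda\,\cdot)$ are bounded in $C^\infty$ and supported in a fixed ball. Their kernels decrease rapidly on the scale $1/\lambda$, so Schur's test gives
\begin{equation}\label{calc}
\|\Op p\,\Op p'-\Op(pp')\|+\|(\Op p)^*-\Op(p^*)\|\le C\theta^2/\lambda .
\end{equation}
Let $\tilde\beta_\lambda$ be a real cutoff on the same scale as $\beta_\lambda$, equal to $1$ on its support. Put $S_\lambda=\re\Op(\tilde\beta_\lambda S)$. By \eqref{calc} and \eqref{int},
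\begin{align*}
\re(S_\lambda Gu_\lambda,u_\lambda)={}&c\|u_\lambda\|^2+\|\Op(\tilde\beta_\lambda W)u_\lambda\|^2\\
&+\|\Op(\tilde\beta_\lambda V)u_\lambda\|^2+O(\theta^2)\|u_\lambda\|^2 .
\end{align*}
Moreover $\partial_dS_\lambda=O(\theta^2)$. Differentiate $(S_\lambda u_\lambda,u_\lambda)_{L^2_y}$ in $x_d$, use \eqref{ul}, and integrate over the whole line. With a new $c>0$ we obtain
\begin{equation}\label{energy}
c\theta\|u_\lambda\|^2+2\re(S_\lambda h_\lambda,u_\lambda)\le C\theta^{-1}\|r_\lambda\|^2 .
\end{equation}
The symbol of $\sum\psi_\lambda^2$ equals $1$ for $|\xi|\le\jb\eta/2$. By \eqref{normal},
\begin{equation}\label{recover}
\|u\|^2\le\sum\|u_\lambda\|^2+C(|h|_0^2+\|f\|^2+\theta^2\|u\|^2).
\end{equation}

\emph{Step 2: the profile of $u_\lambda$ across the boundary.} The function $\sigma\mapsto u_\lambda[\sigma]$ is bounded in $L^2(\R^d)$. Hence, by \eqref{ul},
\[
u_\lambda[\sigma]=\int_{-\infty}^\sigma e^{-\theta(\sigma-\sigma')}
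\big(\lambda^{-1}h_\lambda+\theta\lambda^{-1}Gu_\lambda+\theta u_\lambda+\lambda^{-1}r_\lambda\big)[\sigma']\,d\sigma' .
\]
We use Lemma \ref{layer} for the first term. For the next two we use Proposition \ref{local}, with the dyadic families $\lambda^{-1}\eta_j\beta_\lambda$, $\lambda^{-1}\beta_\lambda$ and $\beta_\lambda$. For the last we use the Cauchy--Schwarz inequality and $\int\tn{\lambda^{-1}r_\lambda[\sigma]}^2d\sigma\le\varrho^2$. Put $\mathsf H(\sigma)=\int_{-\infty}^\sigma\kappa$, and note that inserting the exponential in this integral changes it by $O(\theta\jb\sigma)$. The result is
\begin{equation}\label{profile}
\tn{u_\lambda[\sigma]-\mathsf H(\sigma)\beta_\lambda(D_y)h}\le C\big(\theta\jb\sigma^{m+1}\cN+\theta^{-1/2}\varrho\big).
\end{equation}

\emph{Step 3: the boundary term.} Let $S_\lambda^0=\tilde\beta_\lambda(D_y)S(a_0,D_y,1)$ and $\omega_\lambda=\jb{\lambda(x_d-\varphi(y))}^{m+1}$. The kernel of $S_\lambda-S_\lambda^0$ is $O(\theta^2)\lambda^d\jb{\lambda(y-y')}^{-N}$ for every $N$. The ratio of the values of $\omega_\lambda$ at $(y,x_d)$ and $(y',x_d)$ is $O(\jb{\lambda(y-y')}^{m+1})$. So $\omega_\lambda(S_\lambda-S_\lambda^0)\omega_\lambda^{-1}$ has norm $O(\theta^2)$. Lemma \ref{layer} and Proposition \ref{local} give
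\[
\sum\lambda^{-1}\|\omega_\lambda h_\lambda\|^2\le C|h|_0^2,\qquad
\sum\lambda\|\omega_\lambda^{-1}u_\lambda\|^2\le C\cN^2 .
\]
Replacing $S_\lambda$ by $S_\lambda^0$ in $\sum(S_\lambda h_\lambda,u_\lambda)$ therefore costs $O(\theta^2|h|_0\cN)$. Next,
\[
(S_\lambda^0h_\lambda,u_\lambda)=\int\big(\lambda^{-1}(S_\lambda^0h_\lambda)[\sigma],u_\lambda[\sigma]\big)\,d\sigma .
\]
Apply Lemma \ref{layer}, with $p_\lambda=\beta_\lambda S(a_0,\cdot,1)$, to the first factor, and \eqref{profile} to the second. Since $2\int\kappa\mathsf H=1$ and $\sum\beta_\lambda^2=1$,
\[
2\re\sum(S_\lambda h_\lambda,u_\lambda)=(S(a_0,D_y,1)h,h)+O\big(|h|_0(\theta\cN+\theta^{-1/2}\varrho)\big).
\]
The error is at most $C(\theta^{1/2}|h|_0^2+\theta^{3/2}\cN^2+\theta^{-3/2}\varrho^2)$. Summing \eqref{energy} over $\lambda$ and using \eqref{rem} and \eqref{recover}, we obtain \eqref{goal}.
\end{proof}

\section{Systems of gas-dynamical type}\label{sB}

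We now assume (B), and only that $|\nabla\varphi|\le\theta$. Proposition \ref{local} is no longer available. However, when the test function is a polynomial times a Gaussian, the frozen equation can be solved explicitly past the boundary. To use this we need a symmetrizer built from polynomials. Such symmetrizers are related to the higher-order dissipative integrals of Blokhin; see \cite{BT}.

\begin{lem}\label{poly}
There are finitely many Hermitian matrices $p_l(a,\zeta)$, $E_l(a,\zeta)$, $l\ge1$, which are homogeneous polynomials of degree $l$ in $\zeta$ with coefficients analytic near $a_0$, such that $\re(p_lG)=\gamma E_l$. Moreover, for $a=a_0$, $|\zeta|=1$ and $\gamma\ge0$, the sum $\sum E_l$ is positive definite and $\sum p_l$ is positive definite on $\ker\Gamma_0$.
\end{lem}

\begin{proof}
We first find, near each point $(a_0,\zeta_0)$ with $\zeta_0$ in the unit half-sphere, a smooth solution of
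\begin{equation}\label{exact}
\re(SG)=\gamma E
\end{equation}
with $E>0$, and with $S>0$ on $\ker\Gamma_0$. The local forms in the proof of Lemma \ref{symm} will do, unless $\gamma=0$ at $\zeta_0$ and $G(a_0,\zeta_0)$ has an eigenvalue off the imaginary axis. Consider that case.

For $\gamma=0$ the matrix $iG$ is real. So there are exactly two such eigenvalues $\tau_\pm$, with $\pm\re\tau_\pm>0$. They are simple, hence smooth, and $\tau_++\bar\tau_-=0$ whenever $\gamma=0$. Let $w_\pm$ be smooth coordinates along their eigenvectors. At the base point, let $v_\pm$ be the components in $H_\pm$. Then $\ker\Gamma_0$ is complementary to $\E_-(\zeta_0)=\{v_+=0,\ w_+=0\}$. Thus $\ker\Gamma_0\cap\{v_+=0\}$ is spanned by one vector $e$, and $w_+(e)\ne0$.

We claim that $w_-(e)\neq0$ as well. Complex conjugation exchanges the two eigenlines. It preserves $\ker\Gamma_0$, and it preserves $H_-$ by the last assertion of Theorem \ref{kreiss}. If $w_-(e)$ vanished, $\bar e$ would lie in $\ker\Gamma_0\cap\E_-(\zeta_0)$, which is impossible. Now let $S$ be the direct sum of $S_K$ and the form
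\[
2\re(c_1w_+\bar w_-)+c_2\gamma(|w_+|^2-|w_-|^2).
\]
Choose $c_1\in\C$ so that $2\re(c_1w_+\bar w_-)>|v_-|^2$ at $e$. For large $K$, $S$ is then positive on $\ker\Gamma_0$. Since $\tau_++\bar\tau_-$ is divisible by $\gamma$, \eqref{exact} holds, and $E>0$ if $c_2$ is large.

Equation \eqref{exact} is a linear system for $(S,E)$ over the Noetherian ring $\mathcal R=\R\{a-a_0\}[\zeta]$. The ring of formal power series at $(a_0,\zeta_0)$ is a completion of $\mathcal R$, hence flat over it. The Taylor series of $(S,E)$ is therefore a combination, with formal coefficients, of solutions over $\mathcal R$. Replace these coefficients by their constant terms. We obtain a solution over $\mathcal R$ with the same value as $(S,E)$ at $(a_0,\zeta_0)$. It has both positivity properties near $\zeta_0$.

Finitely many such neighbourhoods cover the half-sphere. Combine the corresponding solutions with real polynomial weights that uniformly approximate a subordinate partition of unity. Multiply by $|\zeta|^2$ and split into homogeneous components. Each component solves \eqref{exact}, because $G$ is linear in $\zeta$.
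\end{proof}

\begin{proof}[Proof of \eqref{goal} under {\rm(B)}]
For suitable constants $c_l>0$ and $p=\sum c_lp_l$, we have
\[
\mathbf S(a,\eta,\xi):=\sum_l\frac{p_l(a,\eta,1)}{\jb{\eta,\xi}^l}
=\int_0^\infty p(a,\rho\eta,\rho)\,e^{-\rho^2(1+|\eta|^2+\xi^2)}\,\frac{d\rho}\rho .
\]
Define $\mathbf E$ in the same way from the $E_l$. Lemma \ref{poly} shows that $S=\sum|\zeta|^{-l}p_l$ satisfies \eqref{bd}, and that
\begin{equation}\label{Epos}
\mathbf E(a_0,\eta,\xi)\ge c-C\xi^2/\jb{\eta,\xi}^2 .
\end{equation}
Note that $S(a,\eta,1)=\mathbf S(a,\eta,0)$. A superscript $\varepsilon$ will mean that the integral is restricted to $\rho\ge\varepsilon$.

\emph{Step 1: the energy identity.} Let $T^\varepsilon=\mathbf S^\varepsilon(a(z),D)$, in left quantization. It is a finite sum of smooth functions of $a$ times smoothing multipliers, which are bounded in $S^0_{1,0}$ uniformly in $\varepsilon$. We have $\re(\mathbf S^\varepsilon(i\xi-\theta G))=-\theta\mathbf E^\varepsilon$. By (H1),
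\[
\re\big((\re T^\varepsilon)P\big)=-\theta\re\mathbf E^\varepsilon(a,D)+O(\theta^2)\quad\text{on }L^2,
\]
and $T^\varepsilon-\re T^\varepsilon$ is $O(\theta^2)$ from $L^2$ to $H^1$. Pair \eqref{P} with $(\re T^\varepsilon)u\in H^1$. This gives
\begin{equation}\label{idB}
\re(T^\varepsilon u,h\mu)+\theta\re(\mathbf E^\varepsilon(a,D)u,u)\le C\|u\|\big(\|f\|+\theta^2\|u\|+\theta^2|h|_0\big).
\end{equation}
By \eqref{Epos} and \eqref{normal}, the limit of the second term as $\varepsilon\to0$ is at least $c\theta\|u\|^2-C\theta(|h|_0^2+\|f\|^2)$. Also $S(a(z_y),D_y,1)-S(a_0,D_y,1)$ has norm $O(\theta^2)$. So \eqref{goal} will follow once we show, uniformly in $\varepsilon$, that
\begin{equation}\label{bdB}
\begin{split}
2\re(T^\varepsilon u,h\mu)={}&\re(\mathbf S^\varepsilon(a(z_y),D_y,0)h,h)\\
&+O\big(|h|_0(\theta|h|_0+\|f\|+\theta\|u\|)\big).
\end{split}
\end{equation}

\emph{Step 2: the boundary term as an integral operator.} Fix $y$, freeze $a=a(z_y)$, and write $G^0=G(a,\eta,0)$. Let $\kappa_1(X)=(4\pi)^{-1/2}e^{-X^2/4}$, and let $\cF^{-1}$ be the inverse Fourier transform from $\eta$ to $Y$. Put
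\[
\Phi(Y,X)=\cF^{-1}\Big[p(a,\eta,\rho)e^{-|\eta|^2}\int_{-\infty}^Xe^{(X-X')\theta G^0}\kappa_1(X')\,dX'\Big].
\]
Then
\[
\partial_X\Phi+\sum(\partial_{Y_j}\Phi)b_j(z_y)=\cF^{-1}[p(a,\eta,\rho)e^{-|\eta|^2}](Y)\,\kappa_1(X).
\]
Evaluated at $Z=(z_y-z)/\rho$ and multiplied by $\rho^{-d-1}e^{-\rho^2}$, the right side is the kernel of the part of $T^\varepsilon$ at scale $\rho$.

Moving the contour from $\eta$ to $\eta+iY/4$ shows that
\[
\big|\cF^{-1}[p\,e^{-|\eta|^2}e^{s\theta G^0}](Y)\big|\le C\jb\rho^Ne^{C\theta^2s^2-|Y|^2/8},
\]
where $N$ is the degree of $p$. The same argument applies to derivatives. For small $\theta$, it follows that $\Phi$ and its derivatives in $(a,Y,X)$ are $O(\jb\rho^Ne^{-c|Z|^2})$ in the region $X\le2\jb Y$. On the support of $u$ we have $X\le\theta|Y|$. We may therefore cut $\Phi$ off in $X\ge\jb Y$, and apply Lemma \ref{green} to $\Phi(-Z)$ with $\lambda=1/\rho$. The errors are integrable against $e^{-\rho^2}d\rho/\rho$, and we obtain
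\[
2\re(T^\varepsilon u,h\mu)=\int_\varepsilon^\infty((k_\rho+k_\rho^*)h,h)\,e^{-\rho^2}\frac{d\rho}\rho+O\big(|h|_0(\|f\|+\theta\|u\|)\big).
\]
Here $k_\rho(y,y')=\rho^{-d}\Phi(Y,X)$ with $(Y,X)=(z_y-z_{y'})/\rho$.

Call a family of kernels \emph{negligible} if it is $O(\theta\rho\jb\rho^N\rho^{-d}e^{-c|Y|^2})$. By Schur's test, such a family contributes $O(\theta|h|_0^2)$. Replacing $a(z_{y'})$ by $a(z_y)$ in $k_\rho^*$ is a negligible change. So we may take $\rho^{-d}(\Phi(Y,X)+\Phi(-Y,-X)^*)$ as the kernel of $k_\rho+k_\rho^*$.

In the definition of $\Phi$, write the matrix exponential as $I+(e^{(X-X')\theta G^0}-I)$. Since $\kappa_1$ is even and has integral $1$, the term $I$ yields exactly the operator $\mathbf S^\varepsilon(a(z_y),D_y,0)$. The other term is $O(\theta)$, so replacing $p(a,\eta,\rho)$ by $p^0=p(a,\eta,0)$ in it is a negligible change. Now $\re(p^0G^0)=0$, and hence $(p^0e^{sG^0})^*=p^0e^{-sG^0}$. The integrals over $X'<X$ and $X'>X$ therefore join. What remains is the kernel $\rho^{-d}(Q-Q^0)$, where
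\begin{align*}
Q(Y,X)&=\cF^{-1}\Big[p^0e^{-|\eta|^2}\int_\R e^{(X-X')\theta G^0}\kappa_1(X')\,dX'\Big],\\
Q^0(Y)&=\cF^{-1}[p^0e^{-|\eta|^2}].
\end{align*}

\emph{Step 3: the remaining singular integral.} For an interval $I\subset[\varepsilon,\infty)$, let $Q_I$ and $Q_I^0$ be the operators obtained by integrating $\rho^{-d}Q$ and $\rho^{-d}Q^0$ over $I$ against $e^{-\rho^2}d\rho/\rho$. Put $K_I=Q_I-Q_I^0$ and $\Lambda=\sup_I\|K_I\|$, which is finite. To prove \eqref{bdB} we must show that $\Lambda\le C\theta$.

Since $p^0$ vanishes at $\eta=0$, we have $\|Q_I^0\|\le C$ and $Q_I^01=0$. For $|X|\le|Y|$, the function $Q-Q^0$ and its first derivatives in $(a,Y,X)$ are $O(\theta e^{-c|Y|^2})$. Thus $K_I$ satisfies the kernel bounds in (H3) with $B=C\theta$. Also $K_I^*-K_I$ comes from a negligible family.

The function $Q$ solves $\partial_XQ+\sum(\partial_{Y_j}Q)b_j(z_y)=0$, and $\int Q(Y,0)\,dY=0$. Apply the divergence theorem between the plane $X=0$ and the rescaled boundary. We get
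\[
\int Q\Big(\frac{z_y-z_{y'}}\rho\Big)\Big(I-\sum_j\partial_j\varphi(y')\,b_j(z_y)\Big)dy'=0 .
\]
Put $\mathbf n(y')=\sum\partial_j\varphi(y')b_j(z_{y'})$, so that $\mathbf n=O(\theta^2)$. Replacing $b_j(z_y)$ by $b_j(z_{y'})$ is negligible. Hence
\begin{equation}\label{T1}
K_I1=Q_I\mathbf n+O(\theta)\quad\text{in }L^\infty .
\end{equation}

Let $\omega$ be a normalized bump function on a ball $\mathcal B$ of radius $\ell$, and let $J=I\cap(0,\ell)$. A scale $\rho\ge\ell$ contributes $O(\theta\ell^d\rho^{-d/2})$ to $|K_I\omega|_0$. A scale $\rho<\ell$ contributes $O(\theta\rho\ell^{d/2-1})$ to $|K_J\omega-\omega K_J1|_0$. Integrating against $d\rho/\rho$ and using \eqref{T1}, we find
\[
|K_I\omega|_0\le C\theta\ell^{d/2}+|\omega Q_J\mathbf n|_0 .
\]
In the last term, the part of $\mathbf n$ in $2\mathcal B$ contributes at most $C(1+\Lambda)\theta^2\ell^{d/2}$. The rest contributes $O(\theta^2\ell^{d/2})$, by Gaussian decay. The same bound follows for $K_I^*$. By (H3), $\Lambda\le C\theta+C\theta^2\Lambda$, so $\Lambda\le2C\theta$ for small $\theta$.
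\end{proof}

This completes the proof of Proposition \ref{graph}, and with it that of Theorem \ref{main}.

\begin{rem}\label{open}
The argument of this section applies whenever the conclusion of Lemma \ref{poly} holds. With two or more pairs of eigenvalues off the imaginary axis, conjugation exchanges all pairs at once, and our proof of that lemma breaks down. To remove (A) for all systems by the method of Section \ref{sA}, one would need Proposition \ref{local} for an arbitrary graph of small slope. This would require control of waves that pass close to many successive peaks of the boundary without touching them.
\end{rem}

\section{Arbitrary multiplicities}

\begin{proof}[Proof of Theorem \ref{counter}]
As in \cite{M3}, the example couples $2\times2$ systems with conical characteristics through the boundary condition. Let
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J'=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
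L_0=\partial_t+J'\partial_1+J\partial_3,\quad L_1=L_0-J\partial_2 .
\]
Take $L=L_0\oplus L_1\oplus L_1\oplus L_0$, acting on $(u^1,u^2,u^3,u^4)$ with $u^j=(u^j_+,u^j_-)$. For a constant $K\in\C$ to be chosen, put
\[
\Gamma u=\big(u^1_+-K(u^4_--u^2_-),\ \ u^3_+-u^1_+,\ \ u^2_+-u^1_-,\ \ u^4_+-u^3_-\big).
\]

For $\nu$ near $e_3$, the stable subspace of each block is a line on which the flux $(A(\nu)u,u)$ is nonnegative. It is therefore given by $u_-=cu_+$ for $L_0$ and by $u_-=c'u_+$ for $L_1$, with $|c|,|c'|\le2$. Suppose $u\in\E_-$ and $\Gamma u=g$. Since the numbers $c$ and $c'$ commute,
\[
u^1_+=g_1+K(cc'g_2-c'g_3+cg_4).
\]
The other components are then also bounded by $C|g|$. So the uniform Lopatinski condition holds for every $K$, uniformly for $\nu$ near $e_3$.

Suppose that \eqref{max} holds in $\{x_3>\varphi(x_1)\}$. Put $\eta=\gamma^2/\varphi''(0)$, $Y=\gamma x_1$ and $X=\gamma(x_3-\varphi(x_1))$. Apply the estimate to
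\[
u^j=e^{\gamma t+i\eta(x_2+\epsilon_jx_3)}\vartheta(t,x_2)\,U^j(Y,X),\qquad(\epsilon_1,\dots,\epsilon_4)=(0,1,1,0),
\]
where $\vartheta\neq0$ and $U$ are smooth with compact support. The oscillating factor commutes with the corresponding block of $L$. On the support of $u$, $\varphi'(x_1)=O(1/\gamma)$ and $\eta\varphi(x_1)=Y^2/2+O(1/\gamma)$. Multiply \eqref{max} by $\gamma$ and let $\gamma\to\infty$. With $v^j=e^{i\epsilon_jY^2/2}U^j(\cdot,0)$, we obtain
\begin{equation}\label{model}
\|v\|_{L^2(\R)}^2\le C\Big(\sum_j\|(1+J'\partial_Y+J\partial_X)U^j\|_{L^2(X>0)}^2+\|\Gamma v\|_{L^2(\R)}^2\Big).
\end{equation}
By density this holds for all $U\in H^1(X>0)$.

The equation $(1+J'\partial_Y+J\partial_X)U=0$ has an $H^1$ solution with any prescribed $U_+(\cdot,0)\in\cS(\R)$. Its trace satisfies $U_-=\mathbf c\,U_+$, where $\mathbf c=-iD/(1+\jb D)$. Put $\mathbf c'=e^{iY^2/2}\mathbf c\,e^{-iY^2/2}$. Given $w\in\cS(\R)$, choose such solutions with
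\[
v^1_+=v^3_+=w,\qquad v^2_+=\mathbf cw,\qquad v^4_+=\mathbf c'w .
\]
Then $\Gamma v=(w-K[\mathbf c,\mathbf c']w,0,0,0)$.

The operators $\mathbf c$ and $\mathbf c'$ are the same injective function of $D$ and of $D-Y$. If they commuted, so would the groups generated by $D$ and $D-Y$, which is false. Thus $[\mathbf c,\mathbf c']$ is bounded, skew-adjoint and nonzero, and it has a nonzero approximate eigenvalue. Take $K$ to be the reciprocal of that number; it does not depend on $\varphi$. Then \eqref{model} fails.
\end{proof}

\end{document}
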